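# Hypereuclidean manifolds of infinite asymptotic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dranishnikov proved that the universal cover of a closed aspherical manifold of finite asymptotic dimension becomes hypereuclidean after crossing with some Euclidean space. We show that the asymptotic dimension needs to be bounded only on the fibers of one essential Lipschitz map to a Euclidean space, and that two lines then suffice. After stabilization this condition is also necessary. For a closed aspherical $n$-manifold it is enough that the fundamental group split over a subgroup of finite asymptotic dimension, or contain such a subgroup $H$ with $H_{n-1}(H;\mathbf Z_2)\ne0$. In these cases the universal cover itself is hyperspherical, and one line makes it hypereuclidean. The results apply to manifolds whose fundamental groups admit no coarse embedding in the Hilbert space.

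## §1 Introduction

The Novikov Conjecture concerns the homotopy invariance of higher signatures. One geometric approach to it for a closed aspherical manifold $M$ is to show that the universal cover is at least as large as the Euclidean space. Gromov gave two meanings to this. An open oriented $n$-manifold $X$ is *hypereuclidean* if it admits a proper Lipschitz map of degree one to $\mathbf R^n$. It is *hyperspherical* if for every $\epsilon>0$ it admits an $\epsilon$-Lipschitz map of degree one to the unit sphere $S^n$ which is constant outside a compact set. The second notion comes from the work of Gromov and Lawson on positive scalar curvature [G-L]. An equivariant form of the first implies the Novikov Conjecture [Dr3]. A recent survey of these and other notions of largeness is [Dr4].

The results closest to this paper are due to Dranishnikov. Let $X$ be the universal cover of $M$, and suppose that $\operatorname{asdim}X<\infty$. He proved that $X\times\mathbf R^k$ is hyperspherical for some $k$ [Dr2], and then that it is hypereuclidean for some $k$ [Dr3, Theorem 4.9]. The case $\operatorname{asdim}X=\dim X$ was considered in [Dr1, §8]. The same finiteness assumption gives the mod $p$ acyclicity of the Higson compactification [Dr3], [D-F-W].

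This assumption can fail. Sapir constructed closed aspherical manifolds whose fundamental groups have infinite asymptotic dimension and do not coarsely embed in the Hilbert space [Sa]. Such groups satisfy the hypothesis of neither of Yu's theorems on the coarse Baum–Connes conjecture [Yu1], [Yu2].

We show that almost all of $X$ may be left unrestricted. For a Lipschitz map $F:X\to\mathbf R^j$ we call the preimages of the cubes $[-R,R]^j$ the *slabs* of $F$. In §3 we define *essential* Lipschitz maps. For example, $F$ is essential if it forms the first $j$ coordinates of a continuous proper map $X\to\mathbf R^n$ of degree one. Nothing is asked of the other coordinates. Our main result is Theorem 4.3:

*Let $X$ be a uniformly contractible manifold of bounded geometry. Suppose that $X$ has an essential Lipschitz map to $\mathbf R^j$, $j\ge1$, all of whose slabs have asymptotic dimension at most $d$. Then $X\times\mathbf R$ is hyperspherical and $X\times\mathbf R^2$ is hypereuclidean.*

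*If $j=1$ and the map tends to $-\infty$ and $+\infty$ at the two ends of some path, then $X$ is hyperspherical and $X\times\mathbf R$ is hypereuclidean.*

A proper Lipschitz map of degree one to $\mathbf R^n$ is essential and has bounded slabs. So the theorem gives a necessary and sufficient condition for $X$ to be hypereuclidean after crossing with a Euclidean space (Corollary 4.4). It also contains Dranishnikov's theorem, with $k=1$.

In §5 we apply this to closed aspherical $n$-manifolds. There the hypothesis on the fundamental group is replaced by a hypothesis on one subgroup $H$. It suffices that $\operatorname{asdim}H<\infty$ and that either the group splits over $H$ or $H_{n-1}(H;\mathbf Z_2)\neq0$. This covers every manifold obtained by Davis' reflection group trick, in particular Sapir's manifolds. We also treat bundles in which only the fiber has finite asymptotic dimension.

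Several ingredients of the proof are known. Approximation by nerves, Lipschitz bounds from finite homotopy groups, and the use of a Euclidean factor to absorb large degrees all appear in [Dr3]. Lemma 2.1 is the rounding argument of Chambers, Dotterrer, Manin and Weinberger [C-D-M-W] in the form given by Guth [Gu]; Manin's shadowing principle [Ma] is much more general. The passage from a slowly oscillating map into a sphere to a proper Lipschitz map is due to Roe [Ro]. The use of the signed distance to a hypersurface as a coordinate goes back to [G-L]. Our contribution is to take nerves of the slabs alone, and to spread the dual class over them so that the constants do not depend on the scale. For $j=1$ the spreading is done inside $X$, by edge-disjoint paths crossing the slab.

One would also like to know whether property A, or a coarse embedding in the Hilbert space, can replace finite asymptotic dimension. We neither prove nor disprove this. It is stated as a problem at the end.

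## §2 Lipschitz maps to spheres

In this section we consider the following question: *When can a map to a sphere be deformed to one whose Lipschitz constant is bounded in terms of the dimension alone?*

By a *uniform complex* we mean a regular cell complex in which every cell is identified with the product of a standard simplex and a unit cube, compatibly with the faces. It is given the path metric. It has *bounded geometry* if the number of cells containing a vertex is bounded. Chains and cochains are cellular, and an orientation of each cell is fixed.

Throughout the paper, a *manifold of bounded geometry* is a connected oriented PL manifold without boundary which is a uniform complex of bounded geometry. Up to a bi-Lipschitz homeomorphism, the universal cover of a closed smooth or PL manifold is of this kind. The class is closed under crossing with $\mathbf R$.

Spheres are round unit spheres with a base point $*$. The *support* of a map to a sphere is the closure of the set where it differs from $*$. If $f:L\to S^q$ sends the skeleton $L^{(q-1)}$ to $*$, then its degrees on the $q$-cells form an integral cocycle, the *degree cocycle* of $f$.

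**Lemma 2.1.** *For every odd $q$ and every $D$ there is a number $\lambda(q,D)$ with the following property. Let $L$ be a uniform complex, let $f:L\to S^q$ send $L^{(q-1)}$ to $*$, and let $a$ be its degree cocycle. Suppose that there is a real $(q-1)$-cochain $b$ with $|a-\delta b|\le1$ on every $q$-cell. Let $L_0$ be a subcomplex with $f(L_0)=*$ on which $b$ vanishes. Then $f$ is homotopic rel $L_0$ to a map which is $\lambda(q,D)$-Lipschitz on every cell of dimension at most $D$.*

*Proof.* We first choose finite lists $\mathcal F_i$, $i\ge q$, of Lipschitz maps from the standard $i$-cells to $S^q$. Each list will contain the constant maps to $*$ and be invariant under the isometries of the cells.

The maps in $\mathcal F_q$ send the boundary to $*$. On each standard $q$-cell they realize every degree of absolute value at most $2q+1$. Suppose that $\mathcal F_{i-1}$ has been chosen, where $i>q$. Only finitely many maps of the boundary of a standard $i$-cell restrict to members of $\mathcal F_{i-1}$ on all facets. Since $q$ is odd, $\pi_i(S^q)$ is finite by Serre's theorem. Hence each of these maps has finitely many extensions up to homotopy rel boundary. We put a Lipschitz representative of each class into $\mathcal F_i$. Let $\lambda(q,D)$ bound the Lipschitz constants of the maps in $\mathcal F_i$ for $i\le D$.

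Let $\lfloor b\rfloor$ be the integer part of $b$, and put
$$a'=a-\delta\lfloor b\rfloor=(a-\delta b)+\delta(b-\lfloor b\rfloor).$$
A $q$-cell has at most $2q$ facets, so $|a'|\le 2q+1$.

Take a homotopy of $f$ which is stationary on $L^{(q-2)}\cup L_0$ and which, on each $(q-1)$-cell $\tau$, returns to the constant map after sweeping the sphere $\lfloor b(\tau)\rfloor$ times. With the appropriate sign, it ends at a map with degree cocycle $a'$. Deform this map on the $q$-cells to members of $\mathcal F_q$. Then deform it successively on the $i$-cells, rel their boundaries, to members of $\mathcal F_i$. Each deformation extends to $L$ by the homotopy extension property, and nothing needs to move on $L_0$. Every cell is moved finitely many times, so the deformations combine to the required homotopy. ∎

The next lemma produces a hypereuclidean manifold from a family of maps to the sphere.

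**Lemma 2.2.** *Let $X$ be an $n$-manifold of bounded geometry. Suppose that there is a continuous family of maps $h_s:X\to S^n$, $s\in[1,\infty)$, such that*

1. *for $s$ in a bounded interval, the supports of the $h_s$ lie in one compact set;*
2. *$\deg h_s=\pm1$;*
3. *the Lipschitz constant of $h_s$ tends to zero as $s\to\infty$.*

*Then $X$ is hyperspherical and $X\times\mathbf R$ is hypereuclidean.*

*Proof.* After a reflection of the sphere the degree is one, and the first claim follows.

By (1), the family is uniformly continuous on $X\times[1,s_0]$ for every $s_0$. So there is a homeomorphism $s:[0,\infty)\to[1,\infty)$ which increases so slowly that
$$\sup\{d(h_{s(t)}(x),h_{s(t')}(x))\mid x\in X,\ |t-t'|\le1\}\to0\quad\text{as }t\to\infty .$$
Put $\beta(x,t)=h_{s(t)}(x)$ for $t\ge0$, and $\beta(x,t)=*$ for $t<0$. The map $\beta$ is continuous outside the compact set $C=\operatorname{supp}h_1\times\{0\}$.

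Let $r$ bound the diameters of the cells of $X\times\mathbf R$, and put $\omega(z)=\operatorname{diam}\beta(B_r(z))$. Then $\omega(z)\to0$ as $z\to\infty$. For large $t$ this follows from (3) and the choice of $s(t)$. For $t$ in a bounded range it follows from (1), and for $t<-r$ we have $\omega=0$.

Choose a proper 1-Lipschitz function $\rho:X\times\mathbf R\to[0,\infty)$ which vanishes near $C$ and grows so slowly that $\rho\omega\le1$. The map $\rho\beta:X\times\mathbf R\to\mathbf R^{n+1}$ is continuous and proper, and the images of the cells have diameter at most $r+1$.

To compute its degree, take $T$ and a compact $n$-dimensional submanifold $Q\subset X$ such that $\rho^{-1}(0)$ lies in the interior of $Q\times[-T,T]$. We may assume that the supports of all $h_s$ with $s\le s(T)$ lie in the interior of $Q$. The degree of $\rho\beta$ is the degree of $\beta$ on $\partial(Q\times[-T,T])$. There $\beta=*$ except on $Q\times\{T\}$, so the degree is $\pm1$.

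Now take the map which agrees with $\rho\beta$ at the vertices of the barycentric subdivision and is linear on its simplices. It is Lipschitz and within a bounded distance of $\rho\beta$. Hence it is proper and has degree $\pm1$. If necessary we compose it with a reflection. ∎

## §3 Essential Lipschitz maps

Let $|v|$ denote the maximum norm on $\mathbf R^j$. We fix Lipschitz maps $v\mapsto[v]$ of degree one from $\mathbf R^j$ to $S^j$ which send $\{|v|\ge1\}$ to $*$. We also fix Lipschitz maps of degree one
$$S^p\times S^q\to S^{p+q},\qquad (x,y)\mapsto x\wedge y,$$
which send $S^p\vee S^q$ to $*$. The order and bracketing of factors will affect only the signs of degrees.

Let $X$ be an $n$-manifold of bounded geometry, and let $F:X\to\mathbf R^j$ be a Lipschitz map, $1\le j\le n$. We put $m=n-j$ and denote the slabs of $F$ by
$$W_R=\{x\in X\mid |F(x)|\le R\}.$$

DEFINITION. A continuous map $g:X\to S^m$ is *dual* to $F$ if $\operatorname{supp}g\cap W_R$ is compact for every $R$ and the compactly supported map
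$$g\wedge[F/R]:X\to S^n$$
has degree $\pm1$. This degree does not depend on $R>0$. The map $F$ is *essential* if it has a dual map.

If $(F,G):X\to\mathbf R^j\times\mathbf R^m$ is proper and has degree one, then $[G]$ is dual to $F$. For $j=n$, essential means proper of degree $\pm1$.

We always assume that a dual map sends $X^{(m-1)}$ to $*$. This is achieved by a cellular approximation which is stationary on the cells mapped to $*$. The support then grows by a bounded distance, so it still meets every slab in a compact set. We denote the degree cocycle of $g$ by $c$.

DEFINITION. A dual map is *diffuse* if for every $R\ge1$ there is a finitely supported real $(m-1)$-cochain $\eta$ such that
$$|c-\delta\eta|\le 1/R$$
on all $m$-cells that meet $W_R$.

**Lemma 3.1.** *Let $X$ be a contractible $n$-manifold of bounded geometry, $n\ge2$, and let $F:X\to\mathbf R$ be a Lipschitz function. Suppose that $F(\ell(t))\to\pm\infty$ as $t\to\pm\infty$ for some path $\ell:\mathbf R\to X$. Then $F$ has a diffuse dual map.*

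*Proof.* Let $\mathcal G$ be the dual graph of $X$. Its vertices are the $n$-cells and its edges are the $(n-1)$-cells. Two $n$-cells with a common point are joined in $\mathcal G$ through cells containing that point. So we may replace $\ell$ by a bi-infinite edge path in $\mathcal G$ along which $F$ tends to $\pm\infty$.

Let $c$ assign to an $(n-1)$-cell the signed number of times that $\ell$ crosses it. This is a cocycle, Poincaré dual to $\ell$. Define $g:X\to S^{n-1}$ to be constant on $X^{(n-2)}$ and to have degree $c(\tau)$ on each $(n-1)$-cell $\tau$, being constant when $c(\tau)=0$. Since $\delta c=0$, it extends over the $n$-cells. We take the constant extension on the cells not visited by $\ell$.

The support of $g$ meets every slab in a compact set. By Poincaré duality, the degree of $g\wedge[F/R]$ equals, up to sign, the degree of $[F/R]$ along $\ell$. The latter is one. Thus $g$ is dual to $F$.

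Fix $R$ and an integer $M\ge R$. Consider the subgraph of $\mathcal G$ spanned by the $n$-cells disjoint from $W_R$. Let $\Omega_-$ and $\Omega_+$ be its components containing the two tails of $\ell$. Both are infinite.

We have $H^1_c(X)\cong H_{n-1}(X)=0$, so $X$ has one end. Hence, after finitely many edges are deleted from $\mathcal G$, one component contains all but finitely many vertices. That component meets both $\Omega_-$ and $\Omega_+$. Therefore we can choose, one after another, edge-disjoint simple paths $p_1,\dots,p_M$ from $\Omega_-$ to $\Omega_+$.

Continue $p_k$ inside $\Omega_-$ and $\Omega_+$ to a bi-infinite path which agrees with $\ell$ near both ends. Let $c_k$ be its crossing cocycle. The cocycle $c-c_k$ has finite support, and $H^{n-1}_c(X)\cong H_1(X)=0$. So $c-c_k=\delta\eta_k$ for a finitely supported $\eta_k$. For $\eta=\frac1M\sum\eta_k$ we get
$$c-\delta\eta=\frac1M\sum_{k=1}^Mc_k .$$
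An $(n-1)$-cell that meets $W_R$ is not an edge of $\Omega_-$ or $\Omega_+$. It is therefore crossed at most once by all $M$ paths together, and on it $|c-\delta\eta|\le1/M$. ∎

For arbitrary $j$ we spread the dual class along an additional line.

**Lemma 3.2.** *If $F:X\to\mathbf R^j$ is essential, then its composition with the projection $X\times\mathbf R\to X$ has a diffuse dual map.*

*Proof.* Let $g$ be dual to $F$, with degree cocycle $c$. The slabs of the composition are the sets $W_R\times\mathbf R$, and
$$g'(x,t)=g(x)\wedge[2t-1]$$
is dual to it. The degree cocycle of $g'$ is $c'=\pm c\times\iota_0$, where $\iota_k$ is the 1-cochain on $\mathbf R$ dual to the edge $[k,k+1]$.

Fix $R$. Choose $R'$ such that every cell meeting $W_R$ lies in $W_{R'}$. Let $\bar c$ agree with $c$ on the cells in $W_{R'}$ and vanish elsewhere. It has finite support. Take an integer $M\ge\max\{1,R\max|\bar c|\}$. There is a finitely supported 0-cochain $\zeta$ on $\mathbf R$ with
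$$\delta\zeta=\iota_0-\frac1M\sum_{k=0}^{M-1}\iota_k .$$
Put $\eta=\pm\bar c\times\zeta$. On the cells meeting $W_R\times\mathbf R$ we have $\delta(\bar c\times\zeta)=\pm c\times\delta\zeta$. With the appropriate sign of $\eta$, on these cells
$$c'-\delta\eta=\pm\frac1M\sum_{k=0}^{M-1}c\times\iota_k .$$
This has absolute value at most $1/R$. ∎

## §4 Hypereuclidean manifolds

A metric space is *uniformly contractible* if for every $r$ there is $S$ such that every $r$-ball is contractible in the concentric $S$-ball. We have $\operatorname{asdim}K\le d$ if $K$ admits uniformly bounded open covers of multiplicity at most $d+1$ with arbitrarily large Lebesgue number. Asymptotic dimension is a coarse invariant, does not increase on subsets, and satisfies $\operatorname{asdim}(K\times\mathbf R)\le\operatorname{asdim}K+1$; see [B-D].

Let $X$ be a uniformly contractible manifold of bounded geometry, and let $F:X\to\mathbf R^j$ be a Lipschitz map with $\operatorname{asdim}W_R\le d$ for all $R$. For $i=1,2,\dots$ let $K_i$ be the union of the cells that meet $W_i$. It lies in a slab, so $\operatorname{asdim}K_i\le d$.

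Choose a locally finite uniformly bounded open cover $\mathcal U_i$ of $K_i$ of multiplicity at most $d+1$, such that every $x\in K_i$ satisfies $d(x,K_i\setminus U)\ge i$ for some $U\in\mathcal U_i$. Normalizing the functions $\min\{i,d(x,K_i\setminus U)\}$ gives a map $u_i:K_i\to N_i$ to the nerve of $\mathcal U_i$. It is $4(d+1)/i$-Lipschitz for the $\ell_1$-norm of the barycentric coordinates.

Let $P_i$ be the nerve of the disjoint union $\mathcal U_i\sqcup\mathcal U_{i+1}$, regarded as a family of subsets of $X$. It contains $N_i$ and $N_{i+1}$. Gluing $P_i$ to $P_{i+1}$ along $N_{i+1}$, we obtain a locally finite complex $P=\bigcup P_i$ of dimension at most $2d+1$. For $s=i+\tau$ with $0\le\tau\le1$, put
$$u_s=(1-\tau)u_i+\tau u_{i+1}:K_i\to P_i .$$
This map is again $4(d+1)/i$-Lipschitz.

**Lemma 4.1.** *There are a cellular map $\gamma:P\to X$ and numbers $S_i\ge1$ such that, for every simplex $\sigma$ of $P_i$,*

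1. *if the set $U$ is a vertex of $\sigma$, then $U\cup\gamma(\sigma)$ has diameter at most $S_i$;*
2. *the cellular chain $\gamma_\#(\sigma)$ has $\ell_1$-norm at most $S_i$.*

*Moreover, for $s\in[i,i+1]$ the map $\gamma\circ u_s:K_i\to X$ is homotopic to the inclusion by a homotopy whose tracks have uniformly bounded diameters.*

*Proof.* Send each vertex $U$ of $P$ to a vertex of a cell of $X$ that meets $U$. Define the *level* of a simplex to be the largest $i$ such that one of its vertices belongs to $\mathcal U_i$.

We extend $\gamma$ over the skeleta and keep the following condition. Each simplex is mapped into a subcomplex of $X$ whose diameter is bounded in terms of the level and dimension of the simplex. Up to isomorphisms of these subcomplexes, only finitely many maps occur for each level and dimension.

Suppose that $\gamma$ is defined on $\partial\sigma$. By uniform contractibility, $\gamma|_{\partial\sigma}$ is null homotopic in a subcomplex $B$ of bounded diameter. By bounded geometry and the inductive assumption, the pairs $(B,\gamma|_{\partial\sigma})$ fall into finitely many isomorphism types for a given level and dimension. Choose one cellular extension for each type. This preserves the condition, and (1) and (2) follow.

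For $x\in K_i$, the vertices of the smallest simplex containing $u_s(x)$ are sets that contain $x$. So $d(x,\gamma u_s(x))\le S_i$ by (1). Since $K_i$ is finite dimensional and $X$ is uniformly contractible, a homotopy with bounded tracks can be built by induction over the skeleta of $K_i$. ∎

**Lemma 4.2.** *Let $X$ and $F$ be as above, with $1\le j<n=\dim X$. Suppose that $F$ has a diffuse dual map. Then $X$ is hyperspherical and $X\times\mathbf R$ is hypereuclidean.*

*Proof.* Let $g:X\to S^m$ be a diffuse dual map, with degree cocycle $c$. We construct a family $h_s$ as in Lemma 2.2.

*Step 1. A small cocycle on a telescope.* Put $P_0=\emptyset$ and $S_0=1$. By Lemma 4.1(1), there is $R_i\ge\max\{S_{i-1},S_i\}$ with $\gamma(P_{i-1}\cup P_i)\subset W_{R_i}$. Let $\eta_i$ be a cochain given by the definition of a diffuse map for $R=R_i$. By Lemma 4.1(2),
$$|\gamma^*(c-\delta\eta_i)|\le1\quad\text{on }P_{i-1}\cup P_i. \tag{$*$}$$

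The restriction of $\gamma$ to $P_i$ is proper, by Lemma 4.1(1) and the local finiteness of the covers. So $\gamma^*\eta_i$ and $\gamma^*\eta_{i+1}$ have finite support on $P_i$. The map $g\circ\gamma$ has compact support on $P_i$, because $\operatorname{supp}g\cap W_{R_i}$ is compact.

Choose a positive integer $M_i$ with $|\gamma^*(\eta_{i+1}-\eta_i)|\le M_i$ on $P_i$. Put $t_1=0$ and $t_{i+1}=t_i+M_i$. Let $\eta(t)$ be linear on each interval $[t_i,t_{i+1}]$, with $\eta(t_i)=\eta_i$. Consider the uniform complex
$$L=\bigcup_iP_i\times[t_i,t_{i+1}]\subset P\times[0,\infty),$$
with cells $\sigma\times\{t\}$ and $\sigma\times[t,t+1]$ for integers $t$.

Define $f:L\to S^m$ by $f(p,t)=g(\gamma(p))$. It sends $L^{(m-1)}$ to $*$. Its degree cocycle $a$ equals $\gamma^*c(\sigma)$ on $\sigma\times\{t\}$ and vanishes on the cells $\sigma\times[t,t+1]$. Define a real $(m-1)$-cochain $b$ by
$$b(\sigma\times\{t\})=\gamma^*\eta(t)(\sigma),\qquad b(\sigma\times[t,t+1])=0 .$$

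On an $m$-cell $\sigma\times\{t\}$, the value of $a-\delta b$ is $\gamma^*(c-\delta\eta(t))(\sigma)$. It has absolute value at most one by $(*)$ and convexity. On an $m$-cell $\sigma\times[t,t+1]$ lying over $[t_i,t_{i+1}]$, the value is
$$\pm\frac1{M_i}\gamma^*(\eta_{i+1}-\eta_i)(\sigma).$$
Thus $|a-\delta b|\le1$ everywhere.

*Step 2. Deformation to a Lipschitz map.* Choose $e\in\{0,1\}$ such that $q=m+e$ is odd. Put $J=[-1,1]^e$. If $e=1$, we regard $J$ as a single edge. Define
$$\hat f:L\times J\to S^q,\qquad \hat f(z,v)=f(z)\wedge[v],$$
where the last factor is omitted if $e=0$.

Let $\iota$ be the cochain dual to the top cell of $J$. The degree cocycle of $\hat f$ is $\pm a\times\iota$. So the hypothesis of Lemma 2.1 holds with $\hat b=\pm b\times\iota$.

Let $L_0$ be the largest subcomplex of $L\times J$ on which $\hat f=*$ and $\hat b=0$. It contains $L\times\partial J$. By Step 1, it also contains all but finitely many cells over each bounded interval of $[0,\infty)$. By Lemma 2.1, $\hat f$ is homotopic rel $L_0$ to a map
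$$\Phi:L\times J\to S^q$$
which is $\lambda$-Lipschitz on every cell. Here $\lambda=\lambda(q,2d+3)$ does not depend on the cell.

*Step 3. The family.* Write $F=(F',F'')$, with values in $\mathbf R^e\times\mathbf R^{j-e}$. This is possible because $j\ge1$. For $s=i+\tau$ with $0\le\tau\le1$, put $t(s)=t_i+\tau M_i$ and $r=s/2$. Then $r\le i$, so $W_r\subset K_i$. Define
$$h_s(x)=\Phi\bigl(u_s(x),t(s),F'(x)/r\bigr)\wedge[F''(x)/r]\qquad\text{for }x\in W_r,$$
and $h_s(x)=*$ otherwise. The last factor is omitted if $j=e$. The formula gives $*$ when $|F(x)|=r$, and the two definitions for an integer $s$ agree. So $h_s(x)$ is continuous in $(x,s)$.

Over $[t_i,t_{i+1}]$, the map $\Phi$ differs from $*$ on finitely many cells. Their vertices involve finitely many bounded subsets of $X$. Hence the supports of the $h_s$ with $s\in[i,i+1]$ lie in one compact set.

A geodesic segment in $X$ is covered by finitely many of the closed sets $\{|F|\ge r\}$ and $W_r\cap u_s^{-1}(\sigma)$, where $\sigma$ is a simplex of $P_i$. On the first set $h_s$ is constant. On each of the others it is Lipschitz with constant at most
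$$C(\lambda+1)\left(\frac{d+1}{i}+\frac{\operatorname{Lip}F}{r}\right),$$
where $C$ depends only on $n$. A function on an interval has a given Lipschitz constant if it has that constant on each member of a finite closed cover. So the same bound holds on the segment, and hence on $X$. It tends to zero as $s\to\infty$.

It remains to compute the degree. The homotopy from $\Phi$ to $\hat f$ is stationary on $L_0$. It therefore gives a compactly supported homotopy from $h_s$ to the map equal to
$$g(\gamma u_s(x))\wedge[F'(x)/r]\wedge[F''(x)/r]$$
on $W_r$ and to $*$ elsewhere. Now deform $\gamma\circ u_s$ to the inclusion by Lemma 4.1. The tracks are bounded, so they stay in one slab, and the support of $g$ in that slab is compact. Hence this homotopy also has compact support. We conclude that
$$\deg h_s=\pm\deg(g\wedge[F/r])=\pm1 .$$
Lemma 2.2 completes the proof. ∎

**Theorem 4.3.** *Let $X$ be a uniformly contractible $n$-manifold of bounded geometry, $n\ge2$. Let $F:X\to\mathbf R^j$, $1\le j\le n$, be a Lipschitz map all of whose slabs have asymptotic dimension at most $d$, for some $d<\infty$.*

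1. *If $j=1$ and $F$ tends to $-\infty$ and $+\infty$ at the two ends of some path, then $X$ is hyperspherical and $X\times\mathbf R$ is hypereuclidean.*
2. *If $F$ is essential, then $X\times\mathbf R$ is hyperspherical and $X\times\mathbf R^2$ is hypereuclidean.*

*Proof.* A uniformly contractible complex is contractible, so (1) follows from Lemmas 3.1 and 4.2.

For (2), note that $X\times\mathbf R$ is a uniformly contractible manifold of bounded geometry and of dimension $n+1>j$. The slabs $W_R\times\mathbf R$ have asymptotic dimension at most $d+1$. Apply Lemmas 3.2 and 4.2 to $X\times\mathbf R$. ∎

**Corollary 4.4.** *For a uniformly contractible manifold $X$ of bounded geometry and of dimension at least two, the following conditions are equivalent:*

1. *$X\times\mathbf R^k$ is hypereuclidean for some $k$;*
2. *for some $k$, the manifold $X\times\mathbf R^k$ has an essential Lipschitz map to a Euclidean space such that the asymptotic dimensions of its slabs are bounded.*

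*Proof.* A proper Lipschitz map of degree one is essential and has compact slabs, so (1) implies (2). The converse is Theorem 4.3(2). ∎

## §5 Application to aspherical manifolds

In this section $M$ is a closed aspherical smooth or PL manifold of dimension $n\ge2$, with fundamental group $\Gamma$ and universal cover $X$. Then $X$ is a uniformly contractible manifold of bounded geometry. A subgroup of $\Gamma$ is given the restriction of a word metric on $\Gamma$. It need not be finitely generated or undistorted.

**Theorem 5.1.** *Suppose that $\Gamma$ has a subgroup $H$ with $\operatorname{asdim}H<\infty$ which satisfies one of the following conditions:*

1. *$H$ has finite index in $\Gamma$;*
2. *$X/H$ has at least two ends;*
3. *$H_{n-1}(H;\mathbf Z_2)\ne0$.*

*Then $X$ is hyperspherical and $X\times\mathbf R$ is hypereuclidean.*

Condition (2) holds whenever $\Gamma$ splits nontrivially over $H$ as an amalgamated product or an HNN extension [Sc]. Condition (3) holds when $H$ is the fundamental group of a closed aspherical $(n-1)$-manifold. Case (1) is the setting of [Dr3, Theorem 4.9].

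*Proof.* (1) Since $\Gamma$ is infinite and acts cocompactly, $X$ contains a geodesic line $\ell$. The function $\ell(t)\mapsto t$ extends to a 1-Lipschitz function $F$ on $X$. Its slabs have asymptotic dimension at most $\operatorname{asdim}X<\infty$, so Theorem 4.3(1) applies.

(2) Choose a finite subcomplex $K\subset X/H$ whose complement has two distinct unbounded components $\Omega$ and $\Omega'$. Define a function on $X/H$ to be $d(\cdot,K)$ on $\Omega$ and $-d(\cdot,K)$ elsewhere. It is proper and 1-Lipschitz. Let $F$ be its lift to $X$.

Every slab of $F$ is the preimage of a compact subset of $X/H$. It therefore lies within a bounded distance of an $H$-orbit, and its asymptotic dimension is at most $\operatorname{asdim}H$. Take a path in $X/H$ whose negative end goes to infinity in $\Omega'$ and whose positive end goes to infinity in $\Omega$. Along a lift of this path $F$ tends to $\pm\infty$. Theorem 4.3(1) applies.

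(3) By (1), we may assume that $Y=X/H$ is not compact. Since $Y$ is aspherical, Poincaré duality gives
$$H^1_c(Y;\mathbf Z_2)\cong H_{n-1}(H;\mathbf Z_2)\ne0 .$$
Let $\alpha$ be a nonzero class in $H^1_c(Y;\mathbf Z_2)$. If its image in $H^1(Y;\mathbf Z_2)$ is zero, then $Y$ has at least two ends. Otherwise the image defines a connected double cover of $Y$ which is trivial outside a compact set. This cover has at least two ends. So (2) holds for $H$ or for a subgroup of index two in $H$. ∎

For example, glue two compact aspherical manifolds along a connected $\pi_1$-injective aspherical boundary whose fundamental group has finite asymptotic dimension. Theorem 5.1 applies to the result, whatever the two halves are.

The next corollary concerns Davis' reflection group trick [D, Chapter 11]. It starts with a compact aspherical PL $n$-manifold $U$ and a flag triangulation of its nonempty boundary. It produces a closed aspherical $n$-manifold whose fundamental group retracts onto $\pi_1(U)$.

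**Corollary 5.2.** *Let $M$ be obtained from $U$ by the reflection group trick. Then $X$ is hyperspherical and $X\times\mathbf R$ is hypereuclidean, with no condition on $\pi_1(U)$.*

*Proof.* The group $\Gamma$ has finite index in $\widetilde W\rtimes\pi_1(U)$. Here $\widetilde W$ is the right-angled Coxeter group defined by the triangulated boundary of the universal cover of $U$.

The link of a vertex in this boundary is a finite flag $(n-2)$-sphere. It defines a finitely generated special subgroup $W'\subset\widetilde W$, whose Davis complex is a contractible $(n-1)$-manifold. The group $H=\Gamma\cap W'$ is torsion free and has finite index in $W'$. So it is the fundamental group of a closed aspherical $(n-1)$-manifold. Finitely generated Coxeter groups have finite asymptotic dimension [D-J]. Apply Theorem 5.1(3). ∎

REMARK. Sapir [Sa] constructed a finite aspherical 2-complex whose fundamental group has infinite asymptotic dimension and does not coarsely embed in the Hilbert space. Let $U$ be its regular neighborhood in $\mathbf R^n$, $n\ge5$. Then $\Gamma$ has both properties as well. Thus the hypothesis of Theorem 5.1 is strictly weaker than that of [Dr3, Theorem 4.9], and it can hold when the hypothesis of [Yu2] fails.

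Maps to $\mathbf R^j$ with $j>1$ arise from bundles.

**Corollary 5.3.** *Let $p:M\to B$ be a smooth bundle of closed aspherical manifolds with connected fiber $M'$, where $\dim B\ge1$. Suppose that $\operatorname{asdim}\pi_1(M')<\infty$ and that $\widetilde B\times\mathbf R^k$ is hypereuclidean. Then $X\times\mathbf R^{k+2}$ is hypereuclidean.*

*Proof.* The lift $\tilde p:X\to\widetilde B$ is a Lipschitz map and a bundle over a contractible base. So $X$ is homeomorphic to $\widetilde B\times\widetilde{M'}$ over $\widetilde B$. Let $\phi$ be a proper Lipschitz map of degree one from $\widetilde B\times\mathbf R^k$ to the Euclidean space of the same dimension. Put $F=\phi\circ(\tilde p\times1)$ on $X\times\mathbf R^k$.

Every slab of $F$ lies within a bounded distance of an orbit of $\pi_1(M')$. So its asymptotic dimension is at most $\operatorname{asdim}\pi_1(M')$. To get a dual map, compose the projection to $\widetilde{M'}$ with a compactly supported map of degree one from $\widetilde{M'}$ to the sphere of the same dimension. Apply Theorem 4.3(2). ∎

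We conclude with two questions which our method leaves open. In Lemma 2.2 the last line serves as the parameter of the family $h_s$, and we do not know how to find such a parameter inside $X$.

**Problem 5.4.** *Under condition (2) of Theorem 5.1, is $X$ itself hypereuclidean?*

The bound on the dimension of the slabs is used for the constant $\lambda(q,D)$ of Lemma 2.1. Property A gives slowly varying maps to nerves, but no bound on their dimension.

**Problem 5.5.** *Suppose that $\Gamma$ has property A, or that it coarsely embeds in the Hilbert space. Is $X\times\mathbf R^k$ hypereuclidean for some $k$?*
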